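# A short proof of the Lu–Man quipu theorem for uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Man showed that a connected irreducible $r$-uniform hypergraph with spectral radius at most $(r-1)!\sqrt[r]{2+\sqrt5}$ is a quipu, a dagger from an explicit list, or the 5-uniform edge-star. We give a short, self-contained proof. One local lemma handles every $r$, with or without cycles, and no forbidden subhypergraphs are constructed. We also correct one adjacency bound in the original statement. The same lemma gives the Woo–Neumaier structure theorem for graphs in a few lines.

## 1. Introduction

All hypergraphs are finite and connected and have at least one edge. The spectral radius of an $r$-uniform hypergraph $H$ is

$$
\rho(H)=r!\max_{w\ge 0,\ w\ne0}\frac{\sum_e w^e}{\sum_v w_v^r},
\qquad\text{where } w^e=\prod_{v\in e}w_v .
$$

Paths and cycles are taken in the vertex–edge incidence graph, so an end of a path may be a vertex or an edge of $H$. We call $H$ a *hypertree* if its incidence graph is a tree.

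A *leaf* is a vertex of degree 1, and $H$ is *irreducible* if some edge contains no leaf. A vertex is *branching* if its degree is at least 3. An edge is *$k$-branching*, or simply *branching*, if it contains exactly $k\ge3$ non-leaves.

A *pendant path of length $k$ at $v_0$* is a path $v_0,e_1,v_1,\dots,v_{k-1},e_k$ in which $v_1,\dots,v_{k-1}$ have degree 2 and the only non-leaves of each $e_i$ are its neighbours in this sequence. Let $D(\ell_1,\dots,\ell_r)$ consist of one edge with a pendant path of length $\ell_i\ge1$ attached at its $i$-th vertex.

**Theorem.** *Let $r\ge3$, and let $H$ be an irreducible $r$-uniform hypergraph with $\rho(H)\le (r-1)!\sqrt[r]{2+\sqrt5}$. Then $r\le5$, every vertex has degree at most 3, and the following hold.*

**(a)** *If $r=3$, every edge meets at most three others, except for at most two edges, which meet four. Moreover, $H$ is of one of two types.*

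- *Open 3-quipu: $H$ is a hypertree, all branching vertices and edges lie on one path, and branching vertices occur only as ends of this path.*
- *Closed 3-quipu: $H$ has exactly one cycle, which has at least three edges. There is no branching vertex. Every branching edge lies on the cycle and carries one pendant path.*

**(b)** *If $r=4$, then $H$ is a hypertree and every edge meets at most four others. Moreover, $H$ is of one of two types.*

- *Open 4-quipu: all branching vertices and edges lie on one path. Branching vertices and 4-branching edges occur only as ends of this path. Every 4-branching edge carries three pendant paths, of lengths $1,1,k$ with $k\le3$.*
- *Dagger: $H=D(i,j,k,l)$, where $(i,j,k,l)$ is one of*

$$
(1,2,2,2),\ (1,2,2,3),\ (1,1,4,4),\ (1,1,4,5),\quad (1,1,k,l)\ \text{ with } k\le3,\ k\le l. \tag{1}
$$

**(c)** *If $r=5$, then $H$ is the edge-star $D(1,1,1,1,1)$.*

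*Conversely, the daggers in (1) and the edge-star in (c) satisfy the spectral bound.*

### Relation to the original statement

This is Theorems 1–3 of Lu and Man [LM2], with one correction. Their Theorem 1 asserts that for $r=3$ no edge meets more than three others. That clause is false: Section 5 gives a five-edge counterexample. Part (a) contains the corrected bound.

All their other assertions follow from the theorem above. They reserve the term "branching edge" for edges containing no branching vertex, so their clause that no branching vertex lies in a branching edge holds by definition. Our term covers more edges. Their restrictions on the number and position of branching vertices and 4-branching edges follow because these occur only as ends of the path.

### Previous work and what is new

Smith [S] classified the graphs with spectral radius at most 2. Cvetković, Doob and Gutman [CDG] and Brouwer and Neumaier [BN] continued the classification up to $\sqrt{2+\sqrt5}$. Woo and Neumaier [WN] found the quipu structure of graphs with spectral radius at most $\frac32\sqrt2$. Lu and Man [LM1] extended Smith's theorem to hypergraphs, and Cha, Liu and Shan [CLS] recently extended that result to the $\alpha$-spectral radius.

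The only earlier proof of the present theorem that I know is in [LM2]. It treats $r=3$, $r=4$ and $r\ge5$ separately and excludes more than twenty configurations or infinite families. It needs labellings that are consistent around cycles, a lemma to construct them, monotonicity under subhypergraphs and vertex identifications, and the classification of [BN].

The new step is to take a single labelling of $H$ itself and bound it along the arms leaving each branching vertex or edge (Lemma 2). The bounds remain valid when arms meet or close into cycles, so none of the tools just listed is needed.

The labelling comes from [LM1]. The recursion $s\mapsto\beta/(1-s)$, the identities in (7), and the five critical quadruples in (8) already occur in [LM2]. No outside result on spectra is assumed below.

## 2. Labels

**Lemma 1** (cf. [LM1]). *Let $r\ge2$ and $\beta>0$. Then $\rho(H)\le(r-1)!\,\beta^{-1/r}$ if and only if there are positive numbers $b(v,e)$, for $v\in e$, such that*

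$$
\sum_{e\ni v}b(v,e)=1\ \text{ for every vertex } v,
\qquad
\prod_{v\in e}b(v,e)\ge\beta\ \text{ for every edge } e. \tag{2}
$$

*Proof.* Given (2), the AM–GM inequality gives, for all $w\ge0$,

$$
r\beta^{1/r}\sum_e w^e\le\sum_e\sum_{v\in e}b(v,e)w_v^r=\sum_v w_v^r .
$$

This is the required bound.

Conversely, let $w$ attain the maximum defining $\rho(H)$, and put $\lambda=\rho(H)/(r-1)!$. A standard argument shows that $w$ is positive. Otherwise, by connectedness, some edge has exactly $j$ zero coordinates with $0<j<r$. Replacing all zeros by a small $\varepsilon>0$ raises the numerator by at least $c\varepsilon^j$, with $c>0$, and the denominator by $O(\varepsilon^r)$. This contradicts maximality.

Differentiating at $w$ gives $\sum_{e\ni v}w^e=\lambda w_v^r$. Hence $b(v,e)=w^e/(\lambda w_v^r)$ has vertex sums 1 and edge products $\lambda^{-r}\ge\beta$. ∎

## 3. The arm lemma

Put $t=(\sqrt5-1)/2$ and $\beta=\sqrt5-2=1/(2+\sqrt5)$. This section uses only the relations

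$$
\beta=t(1-t),\qquad \tfrac12<t<1,\qquad (1-\beta)^2<t. \tag{3}
$$

Define

$$
f(s)=\frac{\beta}{1-s},\qquad a_1=\beta,\qquad a_{k+1}=f(a_k),\qquad a_\infty=1-t .
$$

The function $f$ is strictly increasing on $[0,1)$, maps $0$ to $a_1$, and fixes $a_\infty$. Therefore $0<a_1<a_2<\dots<a_\infty$.

Let $G$ be the incidence graph of $H$ with the leaves of $H$ deleted. It is connected, and we call its vertices *nodes*. Every node of degree 1 is an edge of $H$. A *junction* is a node of degree at least 3, that is, a branching vertex or branching edge of $H$.

Given a junction $x_0$ and a neighbour $x_1$, walk $x_0,x_1,x_2,\dots$ without turning back. Stop at the first node $x_m$, $m\ge1$, whose degree is not 2. The walk does stop, since the first repeated node could only be $x_0$. Call this walk an *arm* of $x_0$. There is one arm for each neighbour of $x_0$, and there are two kinds.

- If $x_m$ has degree 1, the arm is *pendant*. The edges of $H$ among $x_1,\dots,x_m$ form a pendant path, and their number is the *length* of the arm.
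- If $x_m$ is a junction, possibly $x_0$ itself, the arm is *internal*, and we assign it length $\infty$. These arms are the internal paths of $G$ in the sense of Hoffman and Smith [HS].

**Lemma 2.** *Suppose $\rho(H)\le(r-1)!\,\beta^{-1/r}$, and let a junction have arms of lengths $\ell_1,\dots,\ell_d$. If the junction is a vertex of $H$, then*

$$
a_{\ell_1}+\dots+a_{\ell_d}\le1. \tag{4}
$$

*If it is an edge of $H$, then*

$$
P(\ell_1,\dots,\ell_d):=\prod_{i=1}^d(1-a_{\ell_i})\ge\beta . \tag{5}
$$

*In both cases the inequality is strict if some arm is internal.*

*Proof.* Take $b$ from Lemma 1. By (2), every label lies in $[\beta,1]$. For a vertex $v$ and an edge $e$ adjacent in $G$, put

$$
p(v,e)=b(v,e),\qquad p(e,v)=1-b(v,e).
$$

Since $v$ lies in another edge, both numbers lie in $[\beta,1-\beta]$. Leaves have label 1, so for adjacent nodes $x,y$, condition (2) at $y$ reads

$$
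\begin{aligned}
p(x,y)&=\sum_z p(y,z) &&\text{if $y$ is a vertex},\\
p(x,y)&\ge\frac{\beta}{\prod_z\bigl(1-p(y,z)\bigr)} &&\text{if $y$ is an edge}.
\end{aligned} \tag{6}
$$

Here $z$ runs over the neighbours of $y$ other than $x$.

Consider an arm $x_0,\dots,x_m$, and write $p_i=p(x_{i-1},x_i)$. For $0<i<m$, (6) gives $p_i=p_{i+1}$ if $x_i$ is a vertex, and $p_i\ge f(p_{i+1})$ if $x_i$ is an edge.

If the arm is pendant of length $\ell$, start from $p_m\ge a_1$ and work backwards. We apply $f$ exactly $\ell-1$ times and obtain $p_1\ge a_\ell$.

If the arm is internal, $x_m$ has at least two neighbours besides $x_{m-1}$. By (6) and (3),

$$
p_m\ge\min\Bigl\{2\beta,\ \frac{\beta}{(1-\beta)^2}\Bigr\}>\frac\beta t=a_\infty .
$$

Since $f$ is strictly increasing and fixes $a_\infty$, working backwards gives $p_1>a_\infty$.

Finally, (2) at the junction $x_0$ says that $\sum_y p(x_0,y)=1$ if $x_0$ is a vertex, and $\prod_y(1-p(x_0,y))\ge\beta$ if it is an edge. Substituting the bound for each arm proves the lemma. ∎

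## 4. Proof of the theorem

Since $t^2+t=1$, we have

$$
P(\infty,\infty,\infty)=t^3=\beta,
\qquad
a_1+2a_\infty=t^3+2t^2=1. \tag{7}
$$

### Step 1. The quipu structure

By (7) and the strict form of Lemma 2, **a branching edge has at most two internal arms, and a branching vertex has at most one.**

Delete all pendant arms from $G$, keeping their initial junctions. The remaining graph $K$ is connected and contains every junction. The degree of a junction in $K$ is its number of internal arms, so $K$ has maximum degree at most 2. Thus $K$ is a path, possibly a single node, or a cycle. In the first case $H$ is a hypertree. In the second case $K$ is the only cycle of $H$.

By irreducibility, some edge is a junction of degree $r$. Hence every branching vertex has an internal arm, since otherwise it would be the only junction. So a branching vertex has degree 1 in $K$, which means that $K$ is a path and the vertex is one of its ends. Its degree in $H$ is 3, by (4) and the inequality $3a_1+a_\infty>a_1+2a_\infty=1$.

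For $r=3$, this gives the two types in (a), except that we must exclude a cycle with only two edges $e,e'$. These would share two vertices $u,v$ of degree 2. By irreducibility one of them, say $e$, would contain a third non-leaf $z$. Then (2) would give

$$
\beta^2\le b(u,e)b(u,e')\cdot b(v,e)b(v,e')\cdot b(z,e)\le\frac{1-\beta}{16}.
$$

This is false, because $\beta^2>0.05>(1-\beta)/16$.

### Step 2. The cases $r\ge4$

The recursion gives the following values, with decimals rounded.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $1-a_k$ | $3-\sqrt5$ | $\frac{5-\sqrt5}4$ | $\frac{10-3\sqrt5}5$ | $\frac{16-4\sqrt5}{11}$ | $\frac{7-2\sqrt5}4$ | $\frac{45-12\sqrt5}{29}$ | $t$ |
| decimal | .76393 | .69098 | .65836 | .64143 | .63197 | .62645 | .61803 |

All products below are accurate to within $10^{-4}$. The following are smaller than $\beta=0.23606\ldots$:

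$$
\begin{gathered}
P(2,2,2,2)\approx.2280,\qquad P(1,2,3,3)\approx.2288,\qquad P(1,2,2,4)\approx.2340,\\
P(1,1,5,5)\approx.2331,\qquad P(1,1,4,6)\approx.2345,\\
P(1,1,1,1,2)\approx.2353,\qquad P(1,1,1,1,1,1)\approx.1988 .
\end{gathered} \tag{8}
$$

The product $P$ decreases when an argument is increased or a new argument is added. Apply (5) to an edge with no leaf. The last line of (8) shows that $r\le5$, and that for $r=5$ all five arms have length 1. This proves (c).

Now let $r=4$, and let a 4-branching edge have arms of lengths $i\le j\le k\le l\le\infty$. The five quadruples in (8) give, in order:

- $i=1$;
- if $j\ge2$, then $j=k=2$ and $l\le3$;
- if $j=1$, then $k\le4$, and $k=4$ forces $l\le5$.

This is the list (1), with $l=\infty$ allowed in its last family. If $l$ is finite for some 4-branching edge, then $H$ is a dagger from (1).

Otherwise every 4-branching edge has arms $(1,1,k,\infty)$ with $k\le3$, and so has degree 1 in $K$. Such an edge exists by irreducibility. Hence $K$ is a path and $H$ is an open 4-quipu.

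### Step 3. The number of edges meeting an edge

An edge $e$ meets at most $n=\sum_{v\in e}(\deg v-1)$ others. If $e$ contains no branching vertex, then $n\le r$.

Suppose that $e$ contains a branching vertex. All labels are at least $\beta$, so each $v\in e$ satisfies

$$
b(v,e)\le1-(\deg v-1)\beta\le(1-\beta)^{\deg v-1}.
$$

Use the first bound at one branching vertex and the second at the other vertices. This gives $\beta\le(1-2\beta)(1-\beta)^{n-2}$. Since $(1-2\beta)(1-\beta)^3=P(1,1,1,1,2)<\beta$, we obtain $n\le4$. This completes (b).

For $r=3$, an edge with $n=4$ contains a branching vertex $v$. It must be the first edge on the unique internal arm of $v$, because the first edge on a pendant arm of $v$ has $n\le3$. There are at most two branching vertices, hence at most two such edges. This completes (a).

### Step 4. The converse

In $D(\ell_1,\dots,\ell_r)$, number the edges of each pendant path $1,2,\dots$ from its free end. At the vertex joining edge $k$ to the next edge towards the centre, give edge $k$ the label $a_k$ and that next edge the label $1-a_k$. Give all leaves the label 1.

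All vertex sums are 1. Every path edge has product $\beta$, and the central edge has product $P(\ell_1,\dots,\ell_r)$. By Lemma 1 it suffices to check that this last product is at least $\beta$. By monotonicity, all the required cases follow from

$$
\begin{gathered}
P(1,2,2,3)\approx.2401,\qquad P(1,1,4,5)\approx.2366,\\
P(1,1,3,\infty)\approx.2375,\qquad P(1,1,1,1,1)\approx.2602 .
\end{gathered}
$$

The theorem is proved. ∎

## 5. Two remarks

**The correction is necessary.** Take a 3-uniform edge $\{u,v,z\}$. Attach two pendant edges at $u$ and one at each of $v$ and $z$. The resulting hypergraph, called $BD_5^{(3)}$ in [LM1], is irreducible, and its central edge meets four others.

Label each pendant edge $\frac14$ at its attaching vertex and 1 at its leaves. Label the central edge $\frac12,\frac34,\frac34$ at $u,v,z$. All vertex sums are 1 and all edge products are at least $\frac14$. Lemma 1 gives $\rho\le2\sqrt[3]4<2\sqrt[3]{2+\sqrt5}$.

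**The Woo–Neumaier theorem.** Lu and Man remark, without details, that their labellings can simplify the proof in [WN]. Lemma 2 does this directly. Relations (3) also hold for $t=\frac23$ and $\beta=\frac29$, and then $a_1=\frac29$, $a_2=\frac27$ and $a_\infty=\frac13$. Apply (4) to a connected graph with $\rho\le\frac32\sqrt2=\beta^{-1/2}$.

Since $5a_1>1$, all degrees are at most 4. A vertex of degree 4 has no internal arm, because $3a_1+a_\infty=1$. It has at most one arm longer than 1, because $2a_1+2a_2>1$. So a graph with such a vertex is a dagger in the sense of [WN]: a path with three pendant edges attached at one end.

Otherwise all degrees are at most 3. Since $3a_\infty=1$, every junction has at most two internal arms. Deleting pendant arms as in Step 1 leaves a path or a cycle containing all vertices of degree 3. The graph is therefore an open or closed quipu.
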